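\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\Soc}{\operatorname{Soc}}

\begin{document}

\title{F-stability and Frobenius orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Enescu's theorem that an Artinian module with an injective Frobenius action is F-stable exactly when its stable part is nonzero. The coefficient field is arbitrary, and no earlier result on Frobenius actions is used.
\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\fm,k)$ be a Noetherian local ring of prime characteristic $p$ with a fixed coefficient field $k$. A Frobenius action on an $R$-module $M$ is an additive map $F\colon M\to M$ satisfying $F(rm)=r^pF(m)$. When $M$ is Artinian, as the local cohomology modules $H^i_\fm(R)$ are, there are two notions of stability for such an action. Hartshorne and Speiser~\cite{HS} considered the images of $M$ under the iterates of $F$ and defined the \emph{stable part} $M_s$, which Lyubeznik~\cite{L} later studied over imperfect fields. Fedder and Watanabe~\cite{FW} considered the images of the socle and defined \emph{F-stability}. Both definitions are recalled in Section~2. They are linked by the following result, \cite[Theorems 1.2 and 2.8]{E}.

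\begin{Thm}[Enescu]\label{intromain}
Suppose that $F$ is an injective Frobenius action on an Artinian $R$-module $M$. Then $M_s\subseteq\Soc_R(M)$, and $M_s$ is nonzero if and only if $M$ is F-stable.
\end{Thm}

The substance of the theorem is the inclusion $M_s\subseteq \Soc_R(M)$. One would like to make $k$ perfect, but this can destroy the injectivity of $F$. The proof in~\cite{E} passes to the perfect closure by a complete tensor product and then restores injectivity by factoring out the $F$-nilpotent elements. Two results of Hartshorne and Speiser, quoted as \cite[Proposition 2.7]{E}, are then applied: an exactness property of stable parts, and the desired inclusion in the case of a perfect field. The implication from F-stability to $M_s\neq0$ goes through a further result, due to Fedder and Watanabe \cite[Proposition 2.2]{E}.

We know of no other proof in this generality. Recent work on stable parts, such as \cite{SZ,HW}, quotes their basic theory from \cite{HS,L}. Sharp's short proof~\cite{Sh} concerns a different theorem of those papers, the uniform bound on the order of nilpotence.

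Our proof rests on one observation, Proposition~\ref{orbit}. If $\eta=F^j(y_j)$ for every $j$, then the descending chain condition makes some $y_i$ a linear combination of later ones, and a power of $F$ turns this into a monic relation among $\eta,F(\eta),F^2(\eta),\ldots$. Hence a single power of $\fm$ kills the whole orbit of $\eta$. This needs no injectivity, so it can be applied after extending the field, and injectivity is used only afterwards, in $M$ itself. The complete tensor product, the nilpotent quotient and the three results quoted above all become unnecessary. The only outside input is the standard criterion for a torsion module to be Artinian.

Some of the ingredients are not new. The passage to a perfect field comes from \cite{L,E}. The deduction of the equivalence from the inclusion follows~\cite{E}, except that we bypass the result of Fedder and Watanabe. Monic relations among Frobenius iterates are familiar from the work of Huneke and Lyubeznik~\cite{HL} and of Bhatt and Lurie~\cite{BL}. What we have not found elsewhere is their derivation from a descending chain of preimages, and its use for this theorem.

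Section~2 contains the proof. Section~3 illustrates the role of injectivity with two examples.

\section{Frobenius orbits in Artinian modules}

We keep $(R,\fm,k)$ as in the introduction. Let $M$ be an Artinian $R$-module with a Frobenius action $F$, and put $S=\Soc_R(M)=(0:_M\fm)$. The $k$-vector space $S$ is Artinian, so it is finite dimensional. Cyclic submodules of $M$ have finite length, so each element of $M$ is killed by a power of $\fm$.

\begin{Def}[Fedder--Watanabe]
The module $M$ is \emph{F-stable} if $S\cap F^e(S)\neq0$ for infinitely many $e$.
\end{Def}

\begin{Def}[Hartshorne--Speiser]
Write $V_j$ for the $k$-span of the set $F^j(M)$. The \emph{stable part} of $M$ is $M_s=\bigcap_{j\geq1}V_j$.
\end{Def}

Since $F(V_j)\subseteq V_{j+1}\subseteq V_j$, we have $F(M_s)\subseteq M_s$.

We will use the following criterion, \cite[Theorem 1.3]{M}.

\begin{Thm}[Melkersson]\label{criterion}
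Let $\fn$ be an ideal of a Noetherian ring $B$, and let $L$ be a $B$-module each of whose elements is killed by a power of $\fn$. If $(0:_L\fn)$ is Artinian, then so is $L$.
\end{Thm}

We need it only for a maximal ideal $\fn$, where it is classical: $L$ is an essential extension of $(0:_L\fn)$, so it embeds in a finite direct sum of copies of the Artinian module $E_B(B/\fn)$.

In the next statement the action need not be injective.

\begin{Prop}\label{orbit}
Let $B$ be a commutative ring of characteristic $p$, and let $L$ be an Artinian $B$-module with a Frobenius action $F$. If $\eta\in F^j(L)$ for all $j\geq1$, then the $B$-module $\sum_{e\geq0}BF^e(\eta)$ is finitely generated.
\end{Prop}

\begin{proof}
For each $j\geq 1$ choose any $y_j\in L$ with $F^j(y_j)=\eta$. The submodules $\sum_{j\geq i}By_j$ decrease with $i$, so two consecutive ones are equal. Thus, for some $i,d\geq1$ and $b_1,\ldots,b_d\in B$,
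\[
y_i=b_1y_{i+1}+\cdots+b_dy_{i+d}.
\]
Apply $F^{i+d}$. With $q=p^{i+d}$, the result is
\[
F^d(\eta)=b_1^qF^{d-1}(\eta)+\cdots+b_d^q\,\eta .
\]
So the submodule generated by $\eta,F(\eta),\ldots,F^{d-1}(\eta)$ is mapped into itself by $F$, and therefore contains every $F^e(\eta)$.
\end{proof}

We can now prove Theorem~\ref{intromain}.

\begin{Thm}\label{main}
Suppose that $F$ is injective on $M$. Then
\begin{enumerate}
\item $M_s\subseteq S$;
\item $M$ is F-stable if and only if $M_s\neq0$.
\end{enumerate}
\end{Thm}

\begin{proof}
(1) Choose a perfect field $K\supseteq k$ and generators $x_1,\ldots,x_n$ of $\fm$. Let $L=K\otimes_kM$, and identify $M$ with $1\otimes M\subseteq L$. Make $L$ a module over the polynomial ring $B=K[X_1,\ldots,X_n]$ by letting $X_i$ act as $1\otimes x_i$. Each element of $L$ is killed by a power of $\fn=(X_1,\ldots,X_n)$, and $(0:_L\fn)=K\otimes_kS$ is finite dimensional over $K$. By Theorem~\ref{criterion}, $L$ is Artinian over $B$.

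Extend $F$ to $L$ by $F(c\otimes m)=c^p\otimes F(m)$. This is well defined because the right side is biadditive and $k$-balanced in $(c,m)$. The identity $F(bz)=b^pF(z)$, $z\in L$, holds for $b\in K$ and for $b=X_i$, and hence for all $b\in B$.

Let $\eta\in M_s$. For each $j\geq 1$ there are finitely many $c_l\in k$ and $m_l\in M$ with
\[
\eta=\sum_l c_lF^j(m_l)=F^j\Bigl(\sum_l c_l^{1/p^j}\otimes m_l\Bigr).
\]
By Proposition~\ref{orbit}, the module $\sum_{e\geq 0}BF^e(\eta)$ is finitely generated, so it is killed by some $\fn^t$. Thus in $M$ we have
\[
\fm^tF^e(\eta)=0\qquad\text{for all } e\geq0 .
\]
Take $e$ with $p^e\geq t$. For $a\in\fm$ we get $F^e(a\eta)=a^{p^e}F^e(\eta)=0$. As $F$ is injective on $M$, it follows that $a\eta=0$. Hence $\eta\in S$.

(2) Let $0\neq\eta\in M_s$. For every $e$, both $\eta$ and $F^e(\eta)$ lie in $M_s\subseteq S$. So $F^e(\eta)$ is a nonzero element of $S\cap F^e(S)$, and $M$ is F-stable.

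Conversely, let $M$ be F-stable. The subspaces $S\cap V_e$ of the finite dimensional space $S$ decrease with $e$, so they equal $S\cap M_s$ for all large $e$. They contain $S\cap F^e(S)$, which is nonzero for infinitely many $e$. Hence $M_s\neq0$.
\end{proof}

Recall that $R$ is called F-injective if Frobenius is injective on every $H^i_\fm(R)$, and F-stable if some $H^i_\fm(R)$ is F-stable. We recover \cite[Corollary 2.9]{E}. The criterion of Fedder and Watanabe, condition (3) below, now appears as a consequence of the theorem.

\begin{Cor}
For an F-injective Noetherian local ring $R$ with a coefficient field, the following conditions are equivalent:
\begin{enumerate}
\item $R$ is F-stable;
\item some $H^i_\fm(R)$ has a nonzero stable part;
\item some $H^i_\fm(R)$ contains an element $\eta\neq0$ with $\fm F^e(\eta)=0$ for all $e\geq0$.
\end{enumerate}
\end{Cor}

\begin{proof}
Theorem~\ref{main}(2) shows that (1) implies (2). By Theorem~\ref{main}(1), any nonzero element of a stable part satisfies (3). If $\eta$ is as in (3) and $S$ is the socle of $H^i_\fm(R)$, then $0\neq F^e(\eta)\in S\cap F^e(S)$ for all $e$, which gives (1).
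\end{proof}

\section{Examples}

The first example shows why Proposition~\ref{orbit} has to allow actions that are not injective. For the same phenomenon in local cohomology, see \cite[Proposition 4.2]{E}.

\begin{Ex}
Let $R=k$ be an imperfect field and let $u\in k\setminus k^p$. The action $F(a,b)=(a^p+ub^p,0)$ on $M=k\oplus k$ is injective, but its extension to $K\otimes_kM$ kills $(-u^{1/p},1)$. Here $M_s=k\oplus0$ and $S=M$, so the inclusion in Theorem~\ref{main}(1) can be strict.
\end{Ex}

The second shows that injectivity on $M$ itself cannot be dropped.

\begin{Ex}
Let $M=R=k[x]/(x^2)$ with $F(r)=r^p$. Then $M_s=k$, $S=kx$ and $F(S)=0$. Both conclusions of Theorem~\ref{main} fail.
\end{Ex}

\begin{thebibliography}{99}

\bibitem{BL} B.~Bhatt and J.~Lurie, \emph{A Riemann--Hilbert correspondence in positive characteristic}, Camb. J. Math. \textbf{7} (2019), 71--217.

\bibitem{E} F.~Enescu, \emph{Local cohomology and F-stability}, J. Algebra \textbf{322} (2009), 3063--3077; arXiv:0904.4425.

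\bibitem{FW} R.~Fedder and K.-i.~Watanabe, \emph{A characterization of F-regularity in terms of F-purity}, in: Commutative Algebra (Berkeley, 1987), Math. Sci. Res. Inst. Publ. \textbf{15}, Springer, 1989, 227--245.

\bibitem{HS} R.~Hartshorne and R.~Speiser, \emph{Local cohomological dimension in characteristic $p$}, Ann. of Math. (2) \textbf{105} (1977), 45--79.

\bibitem{HL} C.~Huneke and G.~Lyubeznik, \emph{Absolute integral closure in positive characteristic}, Adv. Math. \textbf{210} (2007), 498--504.

\bibitem{HW} R.~E.~Hunter and E.~E.~Witt, \emph{Frobenius stability and the D-module structure of local cohomology}, arXiv:2612.02648.

\bibitem{L} G.~Lyubeznik, \emph{F-modules: applications to local cohomology and D-modules in characteristic $p>0$}, J. Reine Angew. Math. \textbf{491} (1997), 65--130.

\bibitem{M} L.~Melkersson, \emph{On asymptotic stability for sets of prime ideals connected with the powers of an ideal}, Math. Proc. Cambridge Philos. Soc. \textbf{107} (1990), 267--271.

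\bibitem{Sh} R.~Y.~Sharp, \emph{On the Hartshorne--Speiser--Lyubeznik theorem about Artinian modules with a Frobenius action}, Proc. Amer. Math. Soc. \textbf{135} (2007), 665--670.

\bibitem{SZ} N.~Switala and W.~Zhang, \emph{A prime-characteristic analogue of a theorem of Hartshorne--Polini}, arXiv:1905.12584.

\end{thebibliography}

\end{document}
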